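# The exact decomposition of tensor products of $d$-fold matrix factorizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshino, and Sheng and Tribone, bounded the number of summands of a tensor product of two reduced indecomposable matrix factorizations in terms of their ranks. Over an algebraically closed field we determine the number, multiplicities and ranks of the summands, for any number of factors. Over other fields we improve their bounds. We also decompose the associated maximal Cohen–Macaulay and Ulrich modules when the factors are linear or have rank one. In characteristic zero we remove the reducedness hypothesis. The maximal number of nonprojective summands is then of order $d^2$, and equals $d(d-1)$ for odd $d$.

## 1. Introduction

Fix $d\ge2$ and a field $k$ containing a primitive $d$-th root of unity $\zeta$. Let $(S,\mathfrak m)$ be a power series ring over $k$ in finitely many variables, and let $f\in\mathfrak m$.

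A *factorization* of $f$ is a finitely generated free $\mathbb Z/d$-graded $S$-module $X=\bigoplus_cX_{[c]}$ with an endomorphism $\varphi$ of degree $-1$ such that $\varphi^d=f$. We also write it as the list of the $d$ components of $\varphi$. Morphisms have degree zero and commute with $\varphi$. The Krull–Schmidt theorem holds, and $\#X$ denotes the number of indecomposable summands, counted with multiplicity.

If $f\ne0$, all $X_{[c]}$ have the same rank, called the *rank* of $X$. A bar denotes reduction modulo $\mathfrak m$, and $X$ is *reduced* if $\bar\varphi=0$. The shift $T$ is given by $(TX)_{[c]}=X_{[c+1]}$. For indecomposable $X$ put
$$H(X)=\{s\in\mathbb Z/d:T^sX\cong X\},\qquad h(X)=|H(X)|,\qquad \delta(X)=\dim_k(\operatorname{End}X/\operatorname{rad}).$$

Let $K$ act by $\zeta^c$ in degree $c$. The tensor product of factorizations $(X,\varphi)$ of $f$ and $(Y,\psi)$ of $g$ is the factorization
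$$(X\otimes Y,\ \varphi\otimes1+K\otimes\psi)$$
of $f+g$. **Tensor factors always involve disjoint sets of variables**, and scalars are extended to the power series ring in all of them. The product is associative, and $TX\otimes Y\cong T(X\otimes Y)\cong X\otimes TY$ [ST, §3].

### Previous results

Let $X,Y$ be reduced and indecomposable, of ranks $n,m$. Knörrer [Kn] treated the case $d=2$, $Y=(z,z)$. The best general bounds I know are due to Yoshino [Y] for $d=2$ and to Sheng and Tribone [ST, Theorems 5.6, 5.7] for all $d$:
$$\#(X\otimes Y)\le d\gcd(n,m),\qquad\text{and}\qquad \#(X\otimes Y)\le\gcd(n,m)\ \text{ if }h(X)=h(Y)=1.$$
Sheng and Tribone also prove indecomposability in two cases with a rank one factor [ST, Theorems 5.11, 5.12], and for "strongly indecomposable" factors. The latter gives indecomposable Ulrich modules [ST, Theorem 6.5].

### New results

In Theorems A and B, $X_1,\dots,X_N$ ($N\ge2$) are reduced indecomposable factorizations of nonzero series $f_i\in S_i$. We put $(Z,\Phi)=X_1\otimes\dots\otimes X_N$, $h_i=h(X_i)$ and $\delta_i=\delta(X_i)$.

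**Theorem A.**

1. *Over any $k$, the integer $\delta_i$ divides $\operatorname{rank}X_i$, and*
$$\#(X_1\otimes X_2)\le\gcd(h_1,h_2)\gcd(\delta_1,\delta_2).$$
2. *Let $k$ be algebraically closed. Write $\bigoplus_{i=1}^N\mathbb Z/h_i\cong\bigoplus_{i=1}^N\mathbb Z/e_i$ with $e_{i+1}\mid e_i$, and put $e_i=1$ for $i>N$. Then*
$$\#Z=\nu:=\prod_{l\ge1}\gcd(d,e_{2l}e_{2l+1}).$$
*Every indecomposable summand has rank $(\operatorname{rank}Z)/\nu$ and multiplicity $e_2\cdots e_N/\nu$.*

Part (1) contains Theorems 5.6, 5.7, 5.11 and 5.12 of [ST]. By part (2), over an algebraically closed field **$X_1\otimes X_2$ has exactly $\gcd(h_1,h_2)$ summands, and they are pairwise nonisomorphic.** Also, $Z$ is indecomposable exactly when the $h_i$ are pairwise coprime.

**Theorem B.** *Suppose that all $X_i$ have rank one, or that all are given by matrices of linear forms. Fix $c$ and let $M=\operatorname{cok}(\Phi:Z_{[c]}\to Z_{[c-1]})$. Then, over any $k$, the natural map induces an isomorphism*
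$$\operatorname{End}Z/\operatorname{rad}\ \cong\ \operatorname{End}M/\operatorname{rad}.$$
*Thus the indecomposable summands of $Z$ have indecomposable cokernels, and nonisomorphic summands have nonisomorphic cokernels.*

This replaces the strong indecomposability hypothesis of [ST, Theorem 6.5] by a condition that is necessary and sufficient over an algebraically closed field (Corollary 3).

Now drop reducedness. A factorization is *projective* if it is a sum of shifts of $(f,1,\dots,1)$. Let $m_W(X)$ be the multiplicity of an indecomposable $W$ in $X$. Summing over the nonprojective indecomposables $W$, put
$$\#'X=\sum_Wm_W(X),\qquad\langle X,X'\rangle=\sum_Wm_W(X)\,m_W(X').$$
For $1\le a\le d$ and $j\in\mathbb Z/d$, let $V_{a,j}$ be the factorization of $0$ over $k$ consisting of one Jordan block, in degrees $j,\dots,j+a-1$.

**Theorem C.** *Let $k$ be algebraically closed of characteristic zero, and let $X,Y$ be any nonprojective indecomposable factorizations. Put $h=\gcd(h(X),h(Y))$.*

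1. *We have*
$$\langle X\otimes Y,X\otimes Y\rangle=\sum_{a=1}^{d-1}\ \sum_{j\in\mathbb Z/d}\langle X,X\otimes V_{a,j}\rangle\,\langle V_{a,j}\otimes Y,Y\rangle.$$
2. *If $X$ or $Y$ is reduced, then $\#'(X\otimes Y)=h$.*
3. *In general $\#'(X\otimes Y)\le c_dh$. Here $c_d=d-1$ for odd $d$, $c_d=18d$ for $d\in\{6,12,18,30\}$, and $c_d=2d$ otherwise.*
4. *For odd $d$, the nonprojective summands of $X\otimes Y$ are pairwise nonisomorphic, so the sum in (1) is their exact number.*
5. *The value $\#'(X\otimes Y)=d\lfloor d/2\rfloor$ occurs for every $d$. For odd $d$ the maximum value is exactly $d(d-1)$.*

The constants $c_d$ for even $d$ are not claimed to be optimal.

Like [Kn, Y, ST], we set one group of variables equal to zero. Each such specialization confines the constant term of an endomorphism to a subspace. The new point is that the intersection of these subspaces is exactly the set of constant terms that occur. For nonreduced factors we carry out this argument in a semisimple quotient of the category of $d$-complexes.

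## 2. Reduced factors

The ring $\operatorname{End}Z$ is finite over a complete local ring, so idempotents lift modulo its radical. If $\operatorname{End}Z/\operatorname{rad}\cong\prod_iM_{m_i}(\Delta_i)$ with division rings $\Delta_i$, then the $m_i$ are the multiplicities of the indecomposable summands of $Z$. The same holds for finitely generated modules.

We need a standard lemma from Clifford theory.

**Lemma 1.** *Let $B$ be a finite-dimensional algebra graded by a finite abelian group $G$, with $B_0$ local. The homogeneous nonunits span a nilpotent graded ideal $J$, and every nonzero homogeneous element of $B/J$ is a unit. The component $(B/J)_s$ has dimension $\dim(B_0/\operatorname{rad})$ if $B_s$ contains a unit, and is zero otherwise.*

*Proof.* An element $b\in B_s$ is a nonunit if and only if $B_{-s}b\subseteq\operatorname{rad}B_0$. So the nonunits in $B_s$ form a subspace. A product with a nonunit is a nonunit, so $J$ is an ideal.

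Choose $m$ with $(\operatorname{rad}B_0)^m=0$. In a product of $m|G|$ homogeneous elements of $J$, some $m+1$ initial segments have equal degree. The $m$ blocks between them lie in $\operatorname{rad}B_0$, so the product vanishes. Finally, multiplication by a unit of degree $s$ identifies $(B/J)_0$ with $(B/J)_s$. ∎

For a factorization $X$, let $E(X)\subseteq\operatorname{End}_k\bar X$ be the image of the algebra of all $S$-linear endomorphisms, of any degree, that commute with $\varphi$. It is $\mathbb Z/d$-graded. By Nakayama's lemma, the surjection $\operatorname{End}X\to E(X)_0$ has kernel in the radical, and $E(X)_s$ contains a unit exactly when $T^sX\cong X$.

We have $\Phi=\sum_i\Phi_i$, where
$$\Phi_i=K\otimes\dots\otimes K\otimes\varphi_i\otimes1\otimes\dots\otimes1.$$
For homogeneous linear endomorphisms $a_i$ of $X_i$ (or of $\bar X_i$) of degrees $s_i$, put $\sigma_i=s_1+\dots+s_{i-1}$ and
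$$\theta(a_1\otimes\dots\otimes a_N)=\bigotimes_ia_iK^{-\sigma_i}.$$
This defines a linear bijection $\theta:\bigotimes_i\operatorname{End}_k\bar X_i\to\operatorname{End}_k\bar Z$. Let $b=\bigotimes b_i$ have degrees $t_i$. From $Ka_i=\zeta^{s_i}a_iK$ we obtain
$$\theta(a)\theta(b)=\zeta^{-\sum_{j<i}s_jt_i}\,\theta(ab),\tag{2.1}$$
$$[\Phi_i,\theta(a)]=\zeta^{\sigma_i}\Big(\bigotimes_{j<i}a_jK^{1-\sigma_j}\Big)\otimes[\varphi_i,a_i]K^{-\sigma_i}\otimes\Big(\bigotimes_{j>i}a_jK^{-\sigma_j}\Big).\tag{2.2}$$

**Proposition 2.** $E(Z)=\theta\big(E(X_1)\otimes\dots\otimes E(X_N)\big)$.

*Proof.* The inclusion $\supseteq$ follows from (2.2).

Conversely, let $\alpha$ commute with $\Phi$. Fix $i$ and set all variables outside $S_i$ equal to zero. Since the other factors are reduced, the resulting map $\alpha^{(i)}$ commutes with $\Phi_i$. So does each of its homogeneous components for the $(\mathbb Z/d)^N$-grading, because $\Phi_i$ is homogeneous.

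Write such a component as a sum of terms $\theta(a)$ in which the $a_j$, $j\ne i$, run through homogeneous bases of the spaces $\operatorname{End}_k\bar X_j$. By (2.2) and linear independence, every coefficient $a_i$ commutes with $\varphi_i$. Hence
$$\theta^{-1}(\bar\alpha)\in\operatorname{End}_k\bar X_1\otimes\dots\otimes E(X_i)\otimes\dots\otimes\operatorname{End}_k\bar X_N.$$
The intersection of these $N$ subspaces is $\bigotimes_iE(X_i)$. ∎

Apply Lemma 1 to $E(X_i)$ and call the quotient $D_i$. Put
$$G=\Big\{s\in(\mathbb Z/d)^N:\sum s_i=0\Big\},\qquad H=G\cap\prod_iH(X_i).$$
By Proposition 2, the algebra $E(Z)_0$ is $G$-graded. It has a nilpotent graded ideal $J$ with quotient
$$\Lambda=\bigoplus_{s\in H}(D_1)_{s_1}\otimes\dots\otimes(D_N)_{s_N},$$
where multiplication is twisted as in (2.1). In particular, $\operatorname{End}Z\to\Lambda$ is surjective with kernel in the radical.

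### Proof of Theorem A

(1) Every composition factor of the $\operatorname{End}X_i$-module $(\bar X_i)_{[0]}$ has dimension $\delta_i$. So $\delta_i$ divides $\operatorname{rank}X_i$.

For $N=2$ we have $\dim\Lambda=\gcd(h_1,h_2)\delta_1\delta_2$. A decomposition of $Z$ gives a decomposition of $\Lambda$ into $\#Z$ nonzero left ideals. Each is a vector space over both division algebras $(D_1)_0$ and $(D_2)_0$, so its dimension is at least $\operatorname{lcm}(\delta_1,\delta_2)$. The bound follows.

(2) Now $(D_i)_0=k$. Since $H(X_i)$ is cyclic, $D_i$ is generated by one element and is commutative. Thus $\Lambda$ is a twisted group algebra of $H$. By (2.1), its homogeneous basis $u_s$ satisfies
$$u_su_t=\zeta^{-\omega(s,t)}u_tu_s,\qquad\omega(s,t)=\sum_{j<i}(s_jt_i-t_js_i).$$
Let $R$ be the kernel of the alternating form $\omega$ on $H$. The algebra $\Lambda$ is semisimple by Maschke's theorem. Its centre is spanned by the $u_s$ with $s\in R$, and it is free of rank $[H:R]$ over its centre. Therefore
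$$\Lambda\cong M_\mu(k)^{|R|},\qquad\mu^2=[H:R],\qquad\#Z=|H|/\mu.$$
The sum map $\prod H(X_i)\to\mathbb Z/d$ has image of order $\operatorname{lcm}(h_i)=e_1$, so $|H|=e_2\cdots e_N$.

We compute $\mu$ one prime at a time. So replace $\mathbb Z/d$ by a primary factor $\mathbb Z/p^r$, and $H(X_i)$ by $p^{a_i}\mathbb Z/p^r$, where $0\le a_i\le r$.

On $G$, the terms of $\omega$ involving the first index sum to zero, and so do those involving the last index. Hence $\omega|_G$ is unchanged by cyclic rotation of the indices, and we may assume that $a_1$ is minimal. Then $s_2,\dots,s_N$ are unconstrained coordinates on $H$. Writing $s_i=p^{a_i}z_i$, the form is represented by the alternating matrix $\Omega$ with entries
$$\Omega_{ji}=p^{a_j+a_i}\qquad(2\le j<i\le N).$$

An alternating matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$, by expansion along the first row. So the principal Pfaffian of $\Omega$ on an even set $I$ is $p^{\sum_{i\in I}a_i}$. Let $b_1\le\dots\le b_N$ be the $a_i$ in increasing order. Over $\mathbb Z_{(p)}$, the principal Pfaffians of size $2l$ generate the ideal $(p^{b_2+\dots+b_{2l+1}})$.

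These ideals are congruence invariants. Hence the normal form of $\Omega$ over $\mathbb Z_{(p)}$ consists of the blocks
$$p^{b_{2l}+b_{2l+1}}\begin{pmatrix}0&1\\-1&0\end{pmatrix}\qquad(2l+1\le N)$$
and at most one zero. The $p$-part of $\mu$ is therefore $\prod_lp^{\max(0,\,r-b_{2l}-b_{2l+1})}$. The $p$-part of $e_i$ is $p^{r-b_i}$, so
$$\mu=\prod_{l\ge1}\frac{e_{2l}e_{2l+1}}{\gcd(d,e_{2l}e_{2l+1})}.$$
This gives $\#Z=\nu$ and the stated multiplicity.

Finally, $U=\bar Z_{[0]}$ is a $G$-graded $E(Z)_0$-module. Each quotient $J^mU/J^{m+1}U$ is a graded $\Lambda$-module. It is free, because all nonzero homogeneous elements of $\Lambda$ are units. A primitive idempotent acts on $\Lambda$ with rank $(\dim\Lambda)/\nu$. So a primitive idempotent of $\operatorname{End}Z$ acts on $U$ with rank $(\dim U)/\nu$. ∎

## 3. Cokernels and Ulrich modules

### Proof of Theorem B

Let $P$ be the ring of pairs $(\alpha,\beta)$ of endomorphisms of $Z_{[c-1]}$ and $Z_{[c]}$ with $\alpha\Phi=\Phi\beta$. Let $\bar P$ be the algebra of their constant terms. The kernel of $P\to\bar P$ lies in the radical. It contains the kernel of the surjection $P\to\operatorname{End}M$, which consists of the pairs $(\Phi\sigma,\sigma\Phi)$. So we obtain a surjection $\operatorname{End}M\to\bar P$ with kernel in the radical.

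It remains to show that the restriction map $E(Z)_0\to\bar P$ induces an isomorphism modulo radicals.

*Linear factors.* Write $\Phi=\Phi'+\Phi''$ with $\Phi'=\Phi_1$. These matrices involve disjoint variables, their $d$-th powers are nonzero scalars, and $\Phi'\Phi''=\zeta\Phi''\Phi'$. Thus conjugation by $\Phi'$ and by $\Phi''$, over the field of rational functions, defines commuting operators $\tau',\tau''$ of order dividing $d$.

Let $(a,b)\in\bar P$, and extend $a,b$ by zero to the other degrees. The linear part of $\alpha\Phi=\Phi\beta$ gives $\tau'b=a=\tau''b$. Hence $(\tau')^jb=(\tau'')^jb$ for all $j$. The two sides are rational functions of disjoint sets of variables, so both are constant. Therefore $\sum_{j=0}^{d-1}(\tau')^jb$ is an endomorphism of $Z$ restricting to $(a,b)$.

Conversely, taking linear parts shows that an element of $E(Z)_0$ commutes with $\Phi$. It is therefore determined by its component in degree $c$. So $E(Z)_0\cong\bar P$.

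*Rank one factors.* Write $X_i=(u_{i,j})_{j\in\mathbb Z/d}$. Then $Z$ has a basis $v_I$, $I\in(\mathbb Z/d)^N$, with
$$\Phi_iv_I=\zeta^{I_1+\dots+I_{i-1}}u_{i,I_i}\,v_{I-\varepsilon_i},$$
where $\varepsilon_i$ is the $i$-th unit vector.

Let $B$ be the algebra of constant pairs $(a,b)$ which, for each $i$, lift to a pair $(\alpha,\beta)$ over $S_i$ with $\alpha\Phi_i=\Phi_i\beta$. It is $G$-graded. Setting variables equal to zero shows that $\bar P\subseteq B$. For a lift of degree $s$, write $\alpha v_I=\alpha_Iv_{I+s}$ and $\beta v_I=\beta_Iv_{I+s}$. The equation becomes
$$\alpha_{I-\varepsilon_i}\,u_{i,I_i}=\zeta^{\sigma_i}u_{i,I_i+s_i}\,\beta_I\qquad\Big(\sum_jI_j=c\Big).\tag{3.1}$$
For $s=0$ this gives $a_{I-\varepsilon_i}=b_I$ for all $I$ and $i$. The moves $I\mapsto I-\varepsilon_i+\varepsilon_j$ connect all $I$ of sum $c$, so $B_0=k$. Let $J_B$ be the ideal given by Lemma 1.

Suppose that $B_s$ contains a unit. Since $N\ge2$, every value of $I_i$ occurs in (3.1). Hence $u_{i,j+s_i}$ is a unit multiple of $u_{i,j}$ for all $i,j$. For fixed $i$ these units have product $1$, so rescaling the basis gives $T^{s_i}X_i\cong X_i$. Thus $s\in H$.

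The graded homomorphism $E(Z)_0\to B/J_B$ kills homogeneous nilpotents, so it factors through $\Lambda$. Since all $\delta_i=1$, the algebra $\Lambda$ has a basis of homogeneous units indexed by $H$. By the previous paragraph, $\Lambda\to B/J_B$ is an isomorphism. So $E(Z)_0$ and $\bar P$ map compatibly onto $\Lambda$, both with nilpotent kernel. ∎

If $f=\sum f_i$ is irreducible of order $d$, then $M$ is an Ulrich module over the hypersurface ring of $f$ (see [HUB] and [ST, §§3, 6]). Its summands are Ulrich, and an Ulrich module with $n$ minimal generators has rank $n/d$.

**Corollary 3.** *Let $f=\sum_{i=1}^Nu_{i,1}\cdots u_{i,d}$ with $N\ge2$, where the $u_{i,j}\in S_i$ are arbitrary nonzero nonunits. Let $h_i$ be the number of cyclic rotations preserving the sequence of ideals $(u_{i,1}),\dots,(u_{i,d})$, and let $M$ be as in Theorem B.*

- *If the $h_i$ are pairwise coprime, then $M$ is indecomposable.*
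- *If $k$ is algebraically closed, then $M$ has exactly $\nu$ indecomposable summands, each with $d^{N-1}/\nu$ minimal generators. If moreover $f$ is irreducible of order $d$, they are Ulrich of rank $d^{N-2}/\nu$.*

*Proof.* In the first case $H=0$ and $\Lambda=k$, so Theorem B applies. The second case is Theorem A(2) together with Theorem B. ∎

The hypothesis in [ST, Theorem 6.5] requires that no $u_{i,j}$ divide another entry of the same factor. Corollary 3 also covers $\sum_ix_i^{d-1}y_i$, where $M$ is indecomposable. For the Fermat form $\sum_ix_i^d$ with $N\ge3$, it gives exactly $d^{\lfloor N/2\rfloor}$ summands, each of rank $d^{\lceil N/2\rceil-2}$.

**Example 4.** Let $d\ge4$. Take an indecomposable Kronecker module $(A_1,A_2)$ of total dimension $m$, put $L=x_3A_1+x_4A_2$, and let
$$X=\left(\begin{pmatrix}x_1I&L\\0&x_2I\end{pmatrix},\begin{pmatrix}x_2I&-L\\0&x_1I\end{pmatrix},x_3I,\dots,x_dI\right).$$
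Comparing coefficients of the variables shows that $E(X)_0$ is the endomorphism ring of $(A_1,A_2)$. Comparing determinants shows that $h(X)=1$.

Let $k$ be algebraically closed, and tensor $X$ with $N-1$ factorizations of the form $(y_1,\dots,y_d)$. Theorems A and B show that the hypersurface $\sum_{i=1}^Nx_{i1}\cdots x_{id}$ has an indecomposable Ulrich module of rank $md^{N-2}$ for **every** $m\ge1$.

Alternatively, let $k'=k(\xi)$ be a finite Galois extension, and take $(A_1,A_2)=(1,\xi)$ acting on $k'$. For two copies of $X$ we get $\Lambda=k'\otimes_kk'$, so there are $[k':k]$ summands. Thus the factor $\gcd(\delta_1,\delta_2)$ in Theorem A(1) is needed.

## 4. A Künneth formula for arbitrary factors

From now on $k$ is algebraically closed of characteristic zero. We allow $f=0$ and an empty set of variables.

### 4.1. The semisimple quotient

Let $\mathcal T$ be the tensor category of factorizations of $0$ over $k$. It is the category of finite-dimensional modules over the Taft Hopf algebra, generated by $K$ and $\varphi$. It is rigid and pivotal, and its left and right dimensions are the ordinary traces of $K^{\pm1}$. Its indecomposables are the $V_{a,j}$, which are pairwise nonisomorphic [CVZ, §2]. Put $V_a=V_{a,0}$ and $\mathbf 1=V_1$. Tensoring a factorization with $V_{1,j}$ on either side gives its shift by $T^{-j}$, up to isomorphism.

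We use two published results.

* By [EO, Theorem 2.6], the quotient of $\mathcal T$ by its negligible morphisms is a semisimple pivotal tensor category $\mathcal V$. The quotient functor is full and monoidal. It kills the $V_{d,j}$, and the $V_{a,j}$ with $a<d$ are the distinct simple objects of $\mathcal V$.
* By Cibils' formula [CVZ, §3], in $\mathcal V$ we have
$$V_{a,i}\otimes V_{b,j}\cong\bigoplus_cV_{c,\;i+j+(a+b-1-c)/2},\tag{4.1}$$
where $c$ runs from $|a-b|+1$ to $\min(a+b,\,2d-a-b)-1$ in steps of $2$.

Choose a primitive $2d$-th root of unity $q$ with $q^2=\zeta$. The two dimensions of $V_{a,j}$ are $q^{\pm(2j+a-1)}[a]$, where $[a]=(q^a-q^{-a})/(q-q^{-1})$. By (4.1), the degree $2j+a-1\in\mathbb Z/2d$ is additive in tensor products. We may therefore rescale the pivotal structure of $\mathcal V$ so that both dimensions equal $[a]$. Write $\operatorname{tr}$ and $\operatorname{qdim}$ for the resulting spherical trace and dimension.

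Embed $\mathbb Q(q)$ in $\mathbb C$ by $q\mapsto e^{\pi i/d}$. Then **every nonzero object of $\mathcal V$ has positive $\operatorname{qdim}$**.

For a factorization $X$, let $FX$ be the image of $\bar X\in\mathcal T$ in $\mathcal V$. The functor $F$ respects tensor products.

**Lemma 5.** *An indecomposable $X$ is projective if and only if $\bar X$ has a Jordan block of size $d$, and this holds if and only if $FX=0$.*

*Proof.* The indecomposable projectives are the shifts of $Q=S[t]/(t^d-f)$ with $\varphi=t$. They reduce to one block of size $d$.

Conversely, suppose that $\bar X$ has such a block. Choose a homogeneous $v\in X$ and a homogeneous functional $\lambda$ with $\lambda(\varphi^{d-1}v)=1$. Put the generator of $Q$ in the degree of $v$. The morphism $Q\to X$, $t^i\mapsto\varphi^iv$, is split by the morphism $w\mapsto\sum_{i=0}^{d-1}\lambda(\varphi^{d-1-i}w)t^i$. ∎

It follows that any factorization has exactly $\operatorname{rank}\bar\varphi^{\,d-1}$ indecomposable projective summands. Also, a tensor product with a projective factor is projective. We write $X\sim X'$ if $X$ and $X'$ are isomorphic after deleting projective summands. This relation is compatible with tensor products.

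### 4.2. The formula

Let $\mathcal L(X,X')\subseteq\operatorname{Hom}_{\mathcal V}(FX,FX')$ be the image of $\operatorname{Hom}(X,X')$.

**Lemma 6.** *The pairing $\operatorname{tr}(\beta\alpha)$ between $\mathcal L(X,X')$ and $\mathcal L(X',X)$ has rank $\langle X,X'\rangle$. The quotient of $\mathcal L(X,X)$ by the kernel of this pairing is $\prod_WM_{m_W(X)}(k)$, where $W$ runs over the nonprojective indecomposables.*

*Proof.* Write morphisms as matrices with respect to decompositions into indecomposables. Projective summands contribute nothing. Let $W,W'$ be nonprojective indecomposables. If $\alpha:W\to W'$ is not an isomorphism, then $F(\beta\alpha)$ is nilpotent for every $\beta$, so it has trace zero. On the other hand, $\operatorname{End}W/\operatorname{rad}=k$ and $\operatorname{tr}(1_{FW})\ne0$. So the kernel of the pairing consists exactly of the matrices with no invertible entry between nonprojective summands. Both claims follow. ∎

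**Proposition 7.** *For factorizations $X,X'$ of $f$ and $Y,Y'$ of $g$,*
$$\langle X\otimes Y,X'\otimes Y'\rangle=\sum_V\langle X,X'\otimes V\rangle\,\langle V\otimes Y,Y'\rangle,$$
*where $V$ runs over the $V_{a,j}$ with $a<d$.*

*Proof.* **Step 1.** In $\mathcal V$, the map $\Theta(a\otimes b)=(1\otimes b)(a\otimes1)$ is an isomorphism
$$\bigoplus_V\operatorname{Hom}(FX,FX'\otimes V)\otimes\operatorname{Hom}(V\otimes FY,FY')\longrightarrow\operatorname{Hom}(FX\otimes FY,FX'\otimes FY').$$
Indeed, put $U=FY'\otimes(FY)^*$. Rigidity identifies the target with $\operatorname{Hom}(FX,FX'\otimes U)$, and identifies $\operatorname{Hom}(V\otimes FY,FY')$ with $\operatorname{Hom}(V,U)$. Now decompose $U$ into simple objects.

**Step 2.** We claim that
$$\mathcal L(X\otimes Y,X'\otimes Y')=\Theta\Big(\bigoplus_V\mathcal L(X,X'\otimes V)\otimes\mathcal L(V\otimes Y,Y')\Big).\tag{4.2}$$
The inclusion $\supseteq$ follows by composing lifts.

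Conversely, let $\alpha:X\otimes Y\to X'\otimes Y'$. Setting the variables of $Y$ equal to zero gives a morphism $X\otimes\bar Y\to X'\otimes\bar Y'$. Let $U=\bar Y'\otimes\bar Y^*\in\mathcal T$. By rigidity of $\mathcal T$, this morphism equals $(1\otimes b)(a\otimes1)$, where $b:U\otimes\bar Y\to\bar Y'$ is evaluation and $a:X\to X'\otimes U$ is a morphism of factorizations. Decompose $U$ into indecomposables and apply $F$. This gives
$$\Theta^{-1}(F\alpha)\in\bigoplus_V\mathcal L(X,X'\otimes V)\otimes\operatorname{Hom}(V\otimes FY,FY').$$

Setting the variables of $X$ equal to zero instead gives a morphism $\bar X\otimes Y\to\bar X'\otimes Y'$. Let $U={}^*\bar X'\otimes\bar X$, using the dual on the other side. This morphism equals $(1\otimes b)(a\otimes1)$, where $a:\bar X\to\bar X'\otimes U$ is coevaluation and $b:U\otimes Y\to Y'$ is a morphism of factorizations. Hence
$$\Theta^{-1}(F\alpha)\in\bigoplus_V\operatorname{Hom}(FX,FX'\otimes V)\otimes\mathcal L(V\otimes Y,Y').$$
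Intersecting the two subspaces proves (4.2).

The same argument with arrows reversed shows that $\Theta'(a'\otimes b')=(a'\otimes1)(1\otimes b')$ identifies
$$\bigoplus_V\mathcal L(X'\otimes V,X)\otimes\mathcal L(Y',V\otimes Y)\quad\text{with}\quad\mathcal L(X'\otimes Y',X\otimes Y).$$

**Step 3.** Let $a\otimes b$ belong to the summand indexed by $V$, and $a'\otimes b'$ to the summand indexed by $V'$. The partial trace over $FY$ of $b'b:V\otimes FY\to V'\otimes FY$ is a morphism $V\to V'$. It vanishes if $V\ne V'$, and equals the scalar $\operatorname{tr}(b'b)/\operatorname{qdim}V$ if $V=V'$. Therefore
$$\operatorname{tr}\big(\Theta'(a'\otimes b')\,\Theta(a\otimes b)\big)=\begin{cases}\operatorname{tr}(a'a)\operatorname{tr}(b'b)/\operatorname{qdim}V,&V=V',\\0,&V\ne V'.\end{cases}\tag{4.3}$$
So the trace pairing is a direct sum of nonzero multiples of tensor products of trace pairings. Take ranks and apply Lemma 6. ∎

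This proves Theorem C(1).

### 4.3. The cyclic case

By (4.1), the objects $V_{1,j}$ and $V_{d-1,j}$ form an abelian group $\Pi$ under the tensor product of $\mathcal V$. They all have $\operatorname{qdim}=1$. For odd $d$, the group $\Pi$ has order $2d$ and contains $\mathbb Z/d$, so it is cyclic.

**Lemma 8.** *Let $X,Y$ be nonprojective indecomposables. Suppose that all nonzero terms in Theorem C(1) are indexed by elements of one cyclic subgroup of $\Pi$. Then the nonprojective summands of $X\otimes Y$ are pairwise nonisomorphic.*

*Proof.* Let $U\in\Pi$. By positivity of $\operatorname{qdim}$, the number $\langle X,X\otimes U\rangle$ is $1$ if $X\otimes U\sim X$ and is $0$ otherwise. The same holds for $Y$. So the nonzero terms are indexed by the group
$$\{U\in\Pi:X\otimes U\sim X,\ U\otimes Y\sim Y\}.$$
This group is cyclic. Let $U$ be a generator and $l$ its order. Then $\langle X\otimes Y,X\otimes Y\rangle=l$.

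Choose isomorphisms $a:FX\to FX\otimes U$ and $b:U\otimes FY\to FY$ which, together with their inverses, lift to morphisms of factorizations. Put $\gamma=(1\otimes b)(a\otimes1)$. By the interchange law,
$$\gamma^m=(1\otimes b_m)(a_m\otimes1)$$
for some isomorphisms $a_m:FX\to FX\otimes U^{\otimes m}$ and $b_m:U^{\otimes m}\otimes FY\to FY$.

Let $0\le m,m'<l$. By (4.3), $\operatorname{tr}(\gamma^{-m'}\gamma^m)=0$ if $m\ne m'$. For $m=m'$ this trace is nonzero. So $1,\gamma,\dots,\gamma^{l-1}$ form a basis of the $l$-dimensional quotient algebra in Lemma 6. That algebra is thus commutative, and all multiplicities are at most one. ∎

*Proof of Theorem C(2).* If $X$ is reduced, all Jordan blocks of $\bar X\otimes V_{a,j}$ have size $a$. So $\langle X,X\otimes V_{a,j}\rangle=0$ for $a>1$. The case of reduced $Y$ is symmetric. In either case only the $V_{1,j}$ contribute, and the sum in C(1) equals $|H(X)\cap H(Y)|=h$. Apply Lemma 8. ∎

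## 5. Root systems and the uniform bound

For $d=2$, nonprojective indecomposables are reduced by Lemma 5, so C(3) follows from C(2). In the proofs of C(3) and C(4) we assume $d\ge3$.

The appearance of Dynkin diagrams from fusion rules of type (4.1) is well known; see [KO], and [P] for the Taft algebra. We prove directly what is needed.

Fix a nonprojective indecomposable $X$. Let $I$ be the finite set of $T$-orbits of nonprojective indecomposable summands of the objects $X\otimes V_a$. For a factorization $W$ whose nonprojective summands lie in these orbits, let $[W]\in\mathbb Z^I$ count them by orbit. Define a nonnegative integer matrix $\Gamma$ by $\Gamma[W]=[W\otimes V_2]$. By (4.1),
$$[W\otimes V_a]=P_a(\Gamma)[W],\qquad P_0=0,\quad P_1=1,\quad P_{a+1}(t)=tP_a(t)-P_{a-1}(t).$$
In particular the graph of $\Gamma$, which may have loops, is connected. Let $n_a(X)$ be the coefficient of $[X]$ in $[X\otimes V_a]$, and put
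$$\tilde\Gamma=\begin{pmatrix}0&\Gamma\\\Gamma&0\end{pmatrix}.$$

**Lemma 9.**

1. *$2-\tilde\Gamma$ is the Cartan matrix of a finite root system, each of whose components has Coxeter number $d$.*
2. *The coefficients of $[X\otimes V_a]$ are at most $1$ for odd $d$, at most $6$ for $d\in\{6,12,18,30\}$, and at most $2$ otherwise.*
3. *If $d$ and $a$ are even, then $n_a(X)=0$.*

*Proof.* (1) Proposition 7 with $Y=V_2$ and $Y'=\mathbf 1$ gives $\langle W\otimes V_2,W'\rangle=\langle W,W'\otimes V_{2,-1}\rangle$. Hence, for indecomposable $W,W'$, the number
$$h(W')\,\Gamma_{W'W}=\sum_{j\in\mathbb Z/d}\langle W\otimes V_2,T^jW'\rangle$$
is symmetric in $W$ and $W'$. So $2-\tilde\Gamma$ is a symmetrizable generalized Cartan matrix.

The function $W\mapsto\operatorname{qdim}FW$ is a positive left eigenvector of $\Gamma$ with eigenvalue $[2]=2\cos(\pi/d)$. By the Perron–Frobenius theorem, each component of $\tilde\Gamma$ has spectral radius $2\cos(\pi/d)<2$. So the Cartan matrix is of finite type. For a connected Dynkin diagram with Coxeter number $d'$, this spectral radius is $2\cos(\pi/d')$. Hence $d'=d$.

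(2) The products of the simple reflections in the two copies of $I$ act by
$$(v,w)\mapsto(\Gamma w-v,\,w)\qquad\text{and}\qquad(v,w)\mapsto(v,\,\Gamma v-w).$$
Put $v_a=P_a(\Gamma)[X]$. Since $(v_1,v_0)$ is a simple root, the vectors $(v_1,v_2),(v_3,v_2),(v_3,v_4),\dots$ are roots. Their coefficients are bounded by those of the highest root.

Odd Coxeter numbers occur only in type $A$, where this bound is $1$. In types $B,C,D$ it is at most $2$. The exceptional types have Coxeter numbers $6,12,18,30$, and there the bound is at most $6$ [B, Plates].

(3) If $\Gamma$ is not bipartite, then $\tilde\Gamma$ is connected. Exchanging the two copies of $I$ is then a fixed-point-free automorphism of a connected Dynkin diagram. This forces type $A_{2m}$, so $d$ is odd. For even $d$, therefore, $\Gamma$ is bipartite. For even $a$ the polynomial $P_a$ is odd, so $P_a(\Gamma)$ has zero diagonal. ∎

The same construction and proof apply to the left action on $Y$. We denote the resulting data by $\Gamma_Y$ and $n'_a(Y)$.

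### Proof of Theorem C(3)

The function $j\mapsto\langle X,X\otimes V_{a,j}\rangle$ is a sum of $n_a(X)$ indicator functions of cosets of $H(X)$. The analogous statement holds for $Y$. A coset of $H(X)$ meets a coset of $H(Y)$ in at most $h$ points. So
$$\#'(X\otimes Y)\le\langle X\otimes Y,X\otimes Y\rangle\le h\sum_{a=1}^{d-1}n_a(X)\,n'_a(Y).$$
For odd $d$, each of the $d-1$ terms is at most $1$. For even $d$, only the $d/2$ terms with odd $a$ can be nonzero. Each is at most $4$, or at most $36$ in the four exceptional cases. ∎

### Proof of Theorem C(4)

Let $d$ be odd. By Lemma 9, a component of $\tilde\Gamma$ is a path $p_1,\dots,p_{d-1}$. Its projection $\rho$ to $I$ is surjective and intertwines $\tilde\Gamma$ with $\Gamma$. If $\Gamma$ is bipartite, $\rho$ is bijective. Otherwise $\rho$ identifies exactly the pairs $p_i,p_{d-i}$. On the path we have
$$P_a(\tilde\Gamma)p_1=p_a,\qquad P_{d-1}(\tilde\Gamma)p_i=p_{d-i}.\tag{5.1}$$

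Choose $X_0$ in the orbit $\rho(p_1)$. By (5.1), after shifting $X_0$ we have $X\sim X_0\otimes V_a$ for some $a$. Also by (5.1), $\langle X_0,X_0\otimes V\rangle=0$ for simple $V\notin\Pi$.

By Lemma 9(2), $V_a\otimes Y\sim\bigoplus_rY_r$ with indecomposables $Y_r$ in distinct $T$-orbits. Thus
$$X\otimes Y\sim\bigoplus_rX_0\otimes Y_r.$$
Since $\Pi$ is cyclic, Lemma 8 applies to each $X_0\otimes Y_r$. It remains to show that different terms have no nonprojective summand in common. By Proposition 7, it suffices to prove
$$\langle U\otimes Y_r,Y_{r'}\rangle=0\qquad(U\in\Pi,\ r\ne r').$$

For $U=V_{1,j}$ this holds because the orbits are distinct. The object $U=V_{d-1,j}$ acts on orbits by $P_{d-1}(\Gamma_Y)$. If $\Gamma_Y$ is not bipartite, this operator is the identity by (5.1), and the same reason applies. If $\Gamma_Y$ is bipartite, the operator exchanges the two parts, because $P_{d-1}$ is odd. But all $Y_r$ lie in one part, because $P_a$ is even or odd. ∎

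### Proof of Theorem C(5)

Let $A=(x,\dots,x)$ and $A'=(y,\dots,y)$. They are reduced and indecomposable, with $h(A)=h(A')=d$.

Let $W$ be a nonprojective indecomposable with $h(W)=1$. By Lemma 5, $A\otimes W$ and $W\otimes A'$ have no projective summands. By C(2) they are indecomposable. Both are invariant under $T$.

*Arbitrary $d$.* Take $a=\lfloor d/2\rfloor$, $X=A\otimes V_a$ and $Y=V_a\otimes A'$. By (4.1),
$$X\otimes Y\sim\bigoplus_{c=1,3,\dots,2a-1}(A\otimes V_c)\otimes A'.$$
Each of the $a$ terms has exactly $d$ nonprojective summands, by C(2).

*Odd $d$.* Let $W=(z,z,1,\dots,1)$. Its reduction has blocks of sizes $1$ and $d-1$. For $1\le b<d$, let $W_b$ be the nonprojective part of $W\otimes V_b$. By (4.1), $\bar W_b$ has exactly two blocks, of sizes $b$ and $d-b$. So $W_b$ is a rank one factorization of $z^2$.

Up to isomorphism and shift, $W_b$ therefore has two entries $z$ at cyclic distance $b$, and all its other entries are $1$. In particular $[W_b]=[W_{d-b}]$. The same argument gives $[V_b\otimes W]=[W_b]$.

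Take $a=(d-1)/2$, so that $[W_a]=[W_{a+1}]$. For every $1\le b<d$, the range of $c$ in (4.1) contains $a$ if $b$ is odd, and contains $a+1$ if $b$ is even. Hence both $W_a\otimes V_b$ and $V_b\otimes W_a$ contain a shift of $W_a$. Moreover $h(W_a)=1$, since its two blocks have different sizes.

Let $W_a'$ be a copy of $W_a$ in a new variable $w$, and put $X=A\otimes W_a$ and $Y=W_a'\otimes A'$. These are indecomposable $T$-invariant factorizations of $x^d+z^2$ and $w^2+y^d$. By the previous paragraph, each of the $d(d-1)$ terms in C(1) is at least $1$. So $\#'(X\otimes Y)\ge d(d-1)$ by C(4). By C(3), this is the maximum. ∎
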